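\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,titlesec,hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\SWS}{\mathrm{SWS}}
\newcommand{\PSWS}{\mathrm{PSWS}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\trop}{trop}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
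\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large A SHORT PROOF OF PROPERNESS FOR GOOD MODELS OF HILBERT SCHEMES OF POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Tschanz constructed degenerations of Hilbert schemes of points over a semistable family of surfaces, depending on a stability condition, and showed that they are proper Deligne--Mumford stacks. We give a short, self-contained proof. The smooth locus of an expanded degeneration is covered by charts which do not depend on the choice of blow-ups. These charts show that the stable locus is open and flat over the base, and the valuative criterion then reduces to sorting at most $2m$ integers. They also show that all the proper models are isomorphic, and they give the minimality and the symplectic form in the K3 case.

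\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a smooth surface degenerates, points on it can run into the singular locus of the limit, and the relative Hilbert scheme becomes very singular. Expanded degenerations avoid this by inserting new components for the points to land on. The main task is then to show that every family has exactly one stable limit.

\subsubsection*{Setup and motivation.}
Let $X\to C=\AA^1$ be a projective semistable family of surfaces with local model $xyz=t$, and fix $m\geq1$. Tschanz \cite{T} builds expansions $X[A,B]$ of this family and considers length $m$ subschemes in the smooth loci of their fibres. She imposes either Li--Wu (LW) stability or a GIT version of it, called SWS stability. The resulting stacks $\fN^m_{\LW}$ and $\fN^m_{\SWS}$ are not separated. A further condition $(\alpha,\beta)$ discards some fibres and prescribes which of the new components are empty. It is called \emph{proper} if it selects one fibre for each tropical configuration of points, compatibly with degeneration.

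\subsubsection*{Main results.}
Our aim is a simpler proof of the main theorem of \cite{T}, which is Theorem~1.2 there.

\begin{theorem}\label{main}
For every proper LW, respectively SWS, stability condition $(\alpha,\beta)$, the stack of stable subschemes $\fN^m_{\MR,(\alpha,\beta)}$, respectively $\fN^m_{\PSWS,(\alpha,\beta)}$, is Deligne--Mumford and proper over $C$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item The smooth locus of an expansion is covered by explicit charts, modelled on $\GG_m^2\times\AA^{n+1}$ (Lemma~\ref{charts}).
\item In these charts, the compatibility condition says that the stable locus is open (Lemma~\ref{atlas}). It is therefore flat over $C$, and properness need only be tested on families with $t\neq0$ generically.
\item For such a family, the orders of vanishing of $x$ and $xz$ at the points, listed in increasing order, determine the stable limits (Proposition~\ref{limits}).
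\end{itemize}
The original proof relies on the properness arguments of \cite[Section~6]{CT}, and it treats separately the families whose generic fibre is already expanded. The second step removes that case altogether. Apart from generalities, we use only Fogarty's smoothness theorem and the valuative criterion. We assume no earlier theorem on expansions or logarithmic Hilbert schemes. In particular, the properness of the stack $\fM^m_{\LW}$ of \cite{CT} is obtained as a special case. We also do not need the ``unbroken'' condition which \cite{T} places on the order of the blow-ups.

The charts do not depend on the choice of blow-ups, and this has the following consequence.

\begin{theorem}\label{main2}
All the stacks in Theorem~\ref{main} are isomorphic over $C$ to $\fM^m_{\LW}$.
\end{theorem}

In \cite{T}, an isomorphism is given between the two stacks attached to the same $(\alpha,\beta)$, while different choices are only asserted to be birational. We also recover the application to minimal models.

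\begin{theorem}\label{main3}
These stacks are semistable over $C$. If $K_{X/C}$ is semi-ample or trivial, then so are their relative canonical bundles. A nowhere degenerate relative logarithmic $2$-form on $X$ induces one on each of them.
\end{theorem}

The compatibility condition is phrased in \cite{T} in terms of subdivisions, and Definition~\ref{proper} gives it a precise combinatorial form. Proposition~\ref{necessary} shows that this form is necessary for properness as well as sufficient. So our proof covers every $(\alpha,\beta)$ for which the conclusion of Theorem~\ref{main} holds. Remarks~\ref{SWSremark} and~\ref{reading} record two points at which we differ from auxiliary statements of \cite{T}.

\subsubsection*{Background.}
Expanded degenerations are due to Li \cite{Li}; see \cite{ACFW} for the stacks which parametrise them. When the special fibre has no triple points, proper degenerations of Hilbert schemes were constructed by Li and Wu \cite{LW} and by Gulbrandsen, Halle and Hulek \cite{GHH}. General normal crossings are treated with logarithmic methods by Maulik and Ranganathan \cite{MR} and by Kennedy-Hunt \cite{KH,KH2}. The explicit models studied here are those of Tschanz \cite{CT,T}. Shafi and Tschanz \cite{ST} extend the first of these to K3 degenerations whose components cannot be coloured with three colours, a case we do not consider.

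Several ideas below come from earlier work. Choosing the expansion from the valuations of the points is the method of \cite{MR,CT,T}, and sorting their coordinates also underlies the grid expansions of Mok \cite{Mok}. Testing properness on a dense open substack goes back to Deligne and Mumford \cite{DM}. Section~\ref{K3} adapts arguments of Beauville \cite{B} and of Gulbrandsen, Halle, Hulek and Zhang \cite{GHHZ}, as does \cite{T}. Our contribution is the uniform system of charts, and its use to prove openness and to compare the models.

\subsubsection*{Organisation.}
Section~\ref{background} fixes notation and states the two results we quote. Sections~\ref{expansions} and~\ref{stacks} define the expansions and the stacks, and construct the charts. Section~\ref{properness} proves Theorems~\ref{main} and~\ref{main2}, and Section~\ref{K3} proves Theorem~\ref{main3}.

\section{Background}\label{background}

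\subsubsection*{The family of surfaces.}
Let $k$ be algebraically closed of characteristic zero, let $C=\Spec k[t]$ and let $C^\circ=C\setminus\{0\}$. Let $X\to C$ be a projective semistable family of surfaces whose restriction $X^\circ\to C^\circ$ is smooth. As in \cite{T}, the special fibre is $X_0=Y_1+Y_2+Y_3$ with each $Y_i$ smooth. We allow the $Y_i$ to be disconnected. Near any point of $X_0$ they have equations $x,y,z$ with $xyz=t$ which define an \'etale map to the \emph{local model} $\AA^3$.

\subsection{Tropical perspective}

An \emph{arc} is a morphism $\Spec R\to C$, where $R$ is a complete discrete valuation ring with algebraically closed residue field, fraction field $K$ and valuation $\nu$, such that $h=\nu(t)$ is positive and finite. A point $P\in X_K(K)$ extends over $R$. Using equations near its limit, put
\[
\trop(P)=(p,q)=\bigl(\nu(x),\nu(xz)\bigr).
\]
In these coordinates the tropical triangle is $0\leq p\leq q\leq h$.

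\subsection{Two standard results}

\begin{theorem}[Fogarty \cite{F}]\label{fogarty}
If $W\to S$ is a smooth quasi-projective family of surfaces over a smooth variety, then $\Hilb^m(W/S)\to S$ is smooth and quasi-projective.
\end{theorem}

Smoothness over $S$ can also be seen directly, since a finite subscheme of a smooth surface lifts along any infinitesimal extension by lifting its Hilbert--Burch matrices.

\begin{theorem}[Valuative criterion]\label{valuative}
Let $\fY$ be a Deligne--Mumford stack with separated quasi-compact diagonal, flat and of finite type over $C$, whose restriction to $C^\circ$ is a proper $C^\circ$-scheme. Suppose that, for every arc, every $K$-point of $\fY$ has exactly one extension to an $R$-point up to isomorphism, after a suitable finite extension of $K$. Then $\fY$ is proper over $C$.
\end{theorem}

This is the usual criterion, tested only on $K$-points of a dense open substack. By flatness, the locus $t\neq0$ is dense in $\fY$, and its points have no automorphisms. One applies \cite[7.3.10(ii)]{EGA} to the diagonal, and then \cite[Theorem~4.19 and the remark following it]{DM} to $\fY\to C$.

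\section{The expanded constructions}\label{expansions}

\subsection{The blow-ups}

A \emph{word} of length $n\geq0$ is a sequence $w=(w_1,\dots,w_n)$ of nonempty subsets of $\{1,2\}$. We set $w_0=\{1\}$ and $w_{n+1}=\{2\}$. Let $C_w=\AA^{n+1}$, with coordinates $t_1,\dots,t_{n+1}$, and put
\[
s_0=1,\qquad s_i=t_1\cdots t_i,\qquad t=s_{n+1}.
\]
Let $X_w$ be the blow-up of $X\times_CC_w$ in the ideals
\[
(x,s_i)\quad\text{for }1\in w_i,\qquad\qquad (y,t/s_j)\quad\text{for }2\in w_j.
\]
These do not depend on the local equations, and $X_w\to C_w$ is projective. The torus $G_w=\GG_m^n$ acts by $s_i\mapsto\tau_is_i$, where $\tau_0=\tau_{n+1}=1$, and trivially on $X$. The action preserves the ideals, so it lifts to $X_w$.

The scheme $X[A,B]$ of \cite{T} is attached to an initial segment $A$ and a final segment $B$ which cover $\{1,\dots,n+1\}$. It is $X_w$ for the word with $1\in w_i$ if $i\in A$, and $2\in w_i$ if $i+1\in B$. The scheme $X[n]$ of \cite{CT} is given by the \emph{mixed word} $\mu$, all of whose letters are $\{1,2\}$.

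\subsection{The smooth locus}

\begin{definition}
A \emph{vertex} of $w$ is a pair $(i,j)$ with $0\leq i\leq j\leq n+1$ such that either $i=j$, or $1\in w_i$ and $2\in w_j$.
\end{definition}

These are the vertices obtained by cutting the triangle of height $n+1$ along the lines $p=i$ for $1\in w_i$ and $q=j$ for $2\in w_j$; see Figure~\ref{figure}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0)--(0,3)--(3,3)--cycle;
\draw[red] (1,1)--(1,3) (2,2)--(2,3) (0,2)--(2,2);
\foreach \a/\b in {1/1,2/2,0/2,1/2,1/3,2/3} \fill[red] (\a,\b) circle (2pt);
\foreach \a/\b in {0/0,0/3,3/3} \fill (\a,\b) circle (2pt);
\node[left] at (0,0) {$Y_2=(0,0)$};
\node[left] at (0,3) {$Y_3=(0,3)$};
\node[right] at (3,3) {$Y_1=(3,3)$};
\node[below right] at (1,1) {$(1,1)$};
\node[below right] at (2,2) {$(2,2)$};
\end{tikzpicture}
\caption{The vertices of $w=(\{1\},\{1,2\})$. The red ones are the new components, or \emph{bubbles}, of the fibre over the origin.}
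\label{figure}
\end{figure}

Consider the rational functions $u_i=x/s_i$ and $v_j=ys_j/t$. They satisfy
\begin{equation}\label{relation}
u_iv_jz=s_j/s_i.
\end{equation}
We call $u_i$ a \emph{coordinate} if $1\in w_i$, and $v_j$ a coordinate if $2\in w_j$. In particular $x=u_0$ and $y=v_{n+1}$ are coordinates. Locally on $X$, the scheme $X_w$ is the closure of the graph of the coordinates, so each of them is a morphism to $\PP^1$.

For a vertex $(i,j)$, let $U_{ij}\subset X_w$ be the open set on which $u_i$ and $v_j$ are regular and invertible. If $i<j$, both are coordinates. If $i=j$, at least one is, and by \eqref{relation} the other can be replaced by $z$. In either case $U_{ij}$ is defined by the invertibility of two morphisms to $\PP^1$. This gives the following test.
\begin{itemize}
\item[$(*)$] A morphism to $X_w$ from an integral scheme with $t\neq0$ generically lands in $U_{ij}$ if and only if $u_i$ and $v_j$ pull back to units.
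\end{itemize}
Each $U_{ij}$ contains the locus $t\neq0$. Over the origin of $C_w$ the $U_{ij}$ are disjoint, because no $s_i/s_{i'}$ with $i\neq i'$ is a unit there.

\begin{lemma}\label{charts}
\begin{enumerate}
\item In the local model, $(u_i,v_j)$ gives an isomorphism $U_{ij}\cong\GG_m^2\times C_w$. In particular, $U_{ij}$ is the same for all words of length $n$ having $(i,j)$ as a vertex.
\item The smooth locus $X_w^{\sm}$ of $X_w\to C_w$ is the union of the $U_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blowing up commutes with \'etale base change, so we may take $X=\AA^3$.

(1) The formulas
\[
x=us_i,\qquad y=v\,t/s_j,\qquad z=(uv)^{-1}s_j/s_i
\]
define a morphism $\GG_m^2\times C_w\to X\times_CC_w$. It makes all the centres invertible, since $s_0\mid s_1\mid\dots\mid s_{n+1}$. So it lifts to $X_w$, and by $(*)$ it lands in $U_{ij}$. It is inverse to $(u_i,v_j)$ where $t\neq0$, hence everywhere. It follows, for any $X$, that the contraction $X_\mu\to X_w$ identifies the two copies of $U_{ij}$.

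(2) The $U_{ij}$ are smooth over $C_w$ by (1). Conversely, let $P$ be a closed point of $X_w^{\sm}$. Its local ring is factorial, and each $t_e$ is a unit or a prime in it. As $xyz=t_1\cdots t_{n+1}$, we can write $x=uM$ and $y=vM'$, where $M,M'$ are monomials in the $t_e$ and $u,v$ are units at $P$. The torus $\{(a,b,c):abc=1\}$ acts on $X_w$ over $C_w$ by scaling $x,y,z$. It scales $u$ and $v$ by $a$ and $b$, so $P$ has trivial stabiliser.

Now consider three statements: some coordinate $u_i$ is invertible at $P$; some coordinate $v_j$ is invertible at $P$; the function $z$ is invertible at $P$. If two of them failed, the functions concerned would all take the value $0$ or $\infty$, and $P$ would be fixed by one of the subtori $a=1$, $b=1$, $c=1$. So at least two hold. If $z(P)\neq0$, then $P$ lies in some $U_{ii}$ by \eqref{relation}. If $z(P)=0$, then two coordinates $u_i,v_j$ are invertible at $P$, and \eqref{relation} forces $i<j$. Thus $P\in U_{ij}$.
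\end{proof}

\subsubsection*{Contracting a word.}
For a nonempty set $J\subset\{1,\dots,n+1\}$, put $\phi_J(i)=|J\cap\{1,\dots,i\}|$. The \emph{contraction} $w_J$ is the word of length $|J|-1$ with letters
\[
(w_J)_l=\bigcup_{\phi_J(i)=l}w_i .
\]
Let $C_{w,J}\subset C_w$ be the open set where $t_e\neq0$ for all $e\notin J$. On it, $s_i$ and $s_{i'}$ differ by a unit whenever $\phi_J(i)=\phi_J(i')$, and the centres with $\phi_J(i)\in\{0,|J|\}$ are invertible. Absorbing the invertible $t_e$ into one of the others, we obtain
\begin{equation}\label{contraction}
X_w|_{C_{w,J}}\cong X_{w_J}\times\GG_m^{n+1-|J|},\qquad
U_{ij}|_{C_{w,J}}\cong U_{\phi_J(i)\phi_J(j)}\times\GG_m^{n+1-|J|}.
\end{equation}
Note that $\phi_J$ takes vertices of $w$ to vertices of $w_J$.

\section{The stack construction}\label{stacks}

\subsection{The stack of expansions}

The stack of expansions is glued from the $C_w$. The gluing is generated by the torus actions and by inserting or deleting entries $t_e=1$, as in \eqref{contraction}. We write out the resulting groupoid.

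For words $w,w'$, take the closure of the graph of all the ratios $s_i/s'_{i'}$ on $C_w\times_CC_{w'}$, viewed as rational maps to $\PP^1$. For each pair $J,J'$ with $w_J=w'_{J'}$, take the open subset on which $s_i/s'_{i'}$ is invertible whenever $\phi_J(i)=\phi_{J'}(i')$. Let $\cR_{w,w'}$ be the union of these subsets, a separated scheme of finite type. On the subset given by $J,J'$, each of $s'_1,\dots,s'_{n'}$ is an arbitrary unit multiple of some $s_i$, so this subset is $C_{w,J}\times\GG_m^{n'}$. By symmetry, both projections are smooth. Near a point with $t=0$ we may take $J,J'$ to be the sets of vanishing entries, and arrows are composed by multiplying ratios.

Let $\fE$ be the quotient of $\bigsqcup C_w$ by this smooth groupoid. By \eqref{contraction}, the pullbacks of $X_w$ and $X_{w'}$ to $\cR_{w,w'}$ are the same blow-up, so the $X_w$ descend to a family over $\fE$. We need only two facts, both visible from the groupoid.
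\begin{itemize}
\item[(E1)] The stack $\fE$ is algebraic with separated quasi-compact diagonal, the $C_w$ form a smooth atlas, and $\fE|_{C^\circ}=C^\circ$.
\item[(E2)] A geometric point of $\fE$ over $0\in C$ is isomorphic to the origin of exactly one $C_w$, and its automorphism group is $G_w$.
\end{itemize}

The stack $\mathfrak C'$ of \cite[Section~4.1]{T} is the open substack of $\fE$ covered by the bases of the $X[A,B]$. Indeed, if the entries $e_1<\dots<e_r$ vanish, then the $l$-th letter of the contracted word records whether $e_l\in A$ and whether $e_{l+1}\in B$. This is exactly the information preserved by the equivalences used there.

\subsection{Stability conditions}

Let $\fH$ be the stack of \emph{pairs}, consisting of an object of $\fE$ and a flat family $Z$ of length $m$ subschemes in the smooth locus of the corresponding expansion. Its pullback to $C_w$ is $\Hilb^m(X_w^{\sm}/C_w)$. So $\fH$ is algebraic with separated quasi-compact diagonal, and $\fH|_{C^\circ}=\Hilb^m(X^\circ/C^\circ)$. A geometric point of $\fH$ is \emph{LW stable} if its automorphism group is finite. Let $\fN\subset\fH$ be the LW stable locus. The stack $\fN^m_{\LW}$ is its restriction to $\mathfrak C'$.

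\begin{definition}
Represent a geometric point of $\fH$ over $0\in C$ by a subscheme $Z$ over the origin of $C_w$. Its \emph{type} is $(w,V)$, where $V$ is the set of vertices $(i,j)$ such that $Z$ meets $U_{ij}$.
\end{definition}

\begin{lemma}\label{LW}
A pair of type $(w,V)$ is LW stable if and only if each of $1,\dots,n$ is an entry of some element of $V$. In that case $n\leq2m$.
\end{lemma}

\begin{proof}
On the fibre of $U_{ij}$ over the origin, $G_w$ acts by $(u,v)\mapsto(\tau_i^{-1}u,\tau_jv)$. If $l$ does not occur in $V$, the $l$-th factor of $G_w$ acts trivially on a neighbourhood of $Z$ in the fibre, and so fixes $Z$. If every $l$ occurs, only the identity fixes all points of the support, and the stabiliser embeds in their permutation group. Finally, $|V|\leq m$.
\end{proof}

A \emph{shape} is a set $V$, together with the integer $n$, which arises from an LW stable pair. There are finitely many shapes. A word of length $n$ \emph{carries} $V$ if all elements of $V$ are vertices of it. The mixed word always does. We put
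\[
V_J=\{(\phi_J(i),\phi_J(j)):(i,j)\in V\}.
\]
For a shape $V$, let $W_V=\bigcup_{(i,j)\in V}U_{ij}$, and let
\[
H_V\subset\Hilb^m(W_V/\AA^{n+1})
\]
be the locus of subschemes which meet $U_{ij}$ for every $(i,j)\in V$. It is open, because the universal subscheme is flat. It is smooth over $\AA^{n+1}$ by Theorem~\ref{fogarty}. By Lemma~\ref{charts}, it does not depend on the word carrying $V$.

\begin{lemma}\label{atlas}
Each word $w$ carrying $V$ defines a smooth morphism $H_V\to\fH$. Its image contains $\fH|_{C^\circ}$ and all pairs of type $(w,V)$. A point of $H_V$ at which exactly the $t_e$ with $e\in J\neq\emptyset$ vanish has type $(w_J,V_J)$. Consequently, $\fN$ is open in $\fH$, and it is Deligne--Mumford, flat and of finite type over $C$.
\end{lemma}

\begin{proof}
The scheme $H_V$ is open in the pullback of $\fH$ to $C_w$, which gives the smooth morphism. The statement on the image holds by definition, and the statement on types is \eqref{contraction}. As $\phi_J$ is surjective, these types are LW stable by Lemma~\ref{LW}. So $\fN$ is the union of the images of finitely many such morphisms. It is flat over $C$ because $H_V\to\AA^{n+1}\to C$ is flat. It is Deligne--Mumford because its stabilisers are finite and the characteristic is zero.
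\end{proof}

\subsubsection*{GIT stability.}
A pair is \emph{SWS stable} if it has a representative in some $\Hilb^m(X_w/C_w)$ which is GIT stable for some $G_w$-linearised ample line bundle \cite[Definitions~4.6 and~4.7]{T}. We need to know that this depends only on the type.

\begin{lemma}\label{SWS}
A pair is SWS stable if and only if it is LW stable.
\end{lemma}

\begin{proof}
GIT stable points have finite stabilisers. Conversely, let $[Z]$ have finite stabiliser $\Gamma$. Immerse the Hilbert scheme in a projective space by eigensections of a linearised ample bundle $L$. Let $\sigma_0,\dots,\sigma_d$ be those which do not vanish at $[Z]$, so that $\Gamma$ is the common kernel of the weights of the $\sigma_a/\sigma_0$. Their product $\sigma$ is invariant once $L^{d+1}$ is twisted by a character. The set $\sigma\neq0$ is affine, as the Hilbert scheme is projective over $C_w$. All stabilisers on this set lie in $\Gamma$. So all its orbits have the same dimension, and are therefore closed in it. Hence $[Z]$ is stable.
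\end{proof}

\begin{remark}\label{SWSremark}
Theorem~4.2 and Proposition~4.8 of \cite{T} describe a smaller class of pairs as SWS stable, by a condition on which components meet $Z$. This condition also depends only on the type. So the proofs of Theorems~\ref{main}--\ref{main3} apply equally if it is taken as the definition.
\end{remark}

\section{Constructing proper stacks}\label{properness}

\subsection{Choices of stability condition}

In \cite[Definition~5.5]{T}, $\alpha$ is a set of fibres to be discarded, and $\beta$ lists the sets of bubbles which may form the empty bubbles, or \emph{tubes}, of each remaining fibre. Both are conditions on the type. Together with LW or SWS stability, $(\alpha,\beta)$ therefore defines a set $\cS$ of LW stable types. For any such set, let $\fN_\cS\subset\fN$ consist of the families whose geometric fibres over $0\in C$ all have type in $\cS$.

\begin{definition}\label{proper}
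The set $\cS$ is a \emph{proper stability condition} if the following hold.
\begin{itemize}
\item[(P1)] For each shape $V$ there is exactly one word $w(V)$ with $(w(V),V)\in\cS$.
\item[(P2)] For all $V$ and $J$ we have $w(V_J)=w(V)_J$.
\end{itemize}
\end{definition}

These are the two requirements of \cite[Definition~5.10]{T}. Condition (P1) is almost properness: each tropical configuration has one associated fibre, with specified nonempty components. Condition (P2) is tropical compatibility: when a configuration of shape $V_J$ degenerates to one of shape $V$, the subdivision selected for $V$ arises from the one selected for $V_J$ by sliding apart the corresponding lines. The stacks in Theorem~\ref{main} are thus of the form $\fN_\cS$ with $\cS$ proper.

\medskip
\emph{Examples.} Always choosing the mixed word satisfies (P1) and (P2). We denote the resulting stack by $\fM$. It is the stack $\fM^m_{\LW}$ of \cite{CT}. For a second example, let $j_0$ be the least second entry of an element of $V$, and take $w(V)_l=\{1\}$ for $l<j_0$ and $w(V)_l=\{1,2\}$ for $l\geq j_0$.

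\subsection{Properness}

Fix an arc, and let $Z_K\subset X_K$ be a length $m$ subscheme supported at $K$-rational points. List $0$, $h$ and both entries of $\trop(P)$, for all $P\in Z_K$, in increasing order and without repetition:
\begin{equation}\label{sorted}
0=\ell_0<\ell_1<\dots<\ell_{r+1}=h.
\end{equation}
Let $V(Z_K)$ be the set of $(i,j)$ such that $(\ell_i,\ell_j)=\trop(P)$ for some $P\in Z_K$.

\begin{proposition}\label{limits}
The set $V=V(Z_K)$ is a shape, with $n=r$. Up to isomorphism, $Z_K$ has one extension to an $R$-point of $\fN$ for each word $w$ carrying $V$, and no others. The special fibre of this extension has type $(w,V)$.
\end{proposition}

\begin{proof}
By (E1), (E2) and Hensel's lemma, an $R$-point of $\fE$ lifts to a morphism $c\colon\Spec R\to C_w$ centred at the origin, for a unique word $w$. The integers $\lambda_i=\nu(s_i)$ satisfy $0=\lambda_0<\dots<\lambda_{n+1}=h$, and every such sequence occurs. Two morphisms with the same sequence differ by the element $(s'_i/s_i)_i$ of $G_w(R)$, which acts as the identity on $X_K$.

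The only flat extension of $Z_K$ in $c^*X_w$ is its closure $Z$. The special fibre of $Z$ is supported at the limits of the points $P\in Z_K$. By $(*)$, the limit of $P$ lies in $U_{ij}$ if and only if $\nu(u_i)=\nu(v_j)=0$, that is,
\[
\trop(P)=(\lambda_i,\lambda_j).
\]
By Lemma~\ref{charts}, $Z$ lies in the smooth locus exactly when every $\trop(P)$ has this form for a vertex $(i,j)$ of $w$. By Lemma~\ref{LW}, it is then LW stable exactly when each of $\lambda_1,\dots,\lambda_n$ is used. Together these conditions say that $(\lambda_i)$ is the list \eqref{sorted} and that $w$ carries $V$. They can be met with the mixed word, so $V$ is a shape.
\end{proof}

We can now prove Theorem~\ref{main}.

\begin{theorem}\label{properDM}
If $\cS$ is a proper stability condition, then $\fN_\cS$ is open in $\fN$, and it is Deligne--Mumford and proper over $C$.
\end{theorem}

\begin{proof}
Consider the morphisms $H_V\to\fN$ defined by the words $w(V)$. By Lemma~\ref{atlas} their images cover $\fN_\cS$, and by (P2) they lie in $\fN_\cS$. So $\fN_\cS$ is open in $\fN$, and hence is Deligne--Mumford, flat and of finite type over $C$. Over $C^\circ$ it is the projective scheme $\Hilb^m(X^\circ/C^\circ)$.

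Given an arc and a subscheme $Z_K$, make a finite extension over which its support is rational. By Proposition~\ref{limits} and (P1), exactly one extension of $Z_K$ lies in $\fN_\cS$. Theorem~\ref{valuative} now applies.
\end{proof}

\begin{remark}
If the strata of $X_0$ are disconnected, several bubbles may correspond to one vertex, and one may want $\beta$ to distinguish them. To allow this, record with each vertex the connected closed stratum $D\subset X_0$ over which the component lies. Remove from $U_{ij}$ the preimages of the closed strata not containing $D$, and let $\trop(P)$ also record the smallest stratum containing the limit of $P$. A contraction replaces $D$ by the component containing it of the relevant intersection of the $Y_i$. With these substitutions the proofs are unchanged.
\end{remark}

\subsection{Relating the proper stacks}

The next result contains Theorem~\ref{main2}, and therefore \cite[Theorem~1.3]{T}.

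\begin{theorem}\label{comparison}
There is a representable \'etale morphism $\Phi\colon\fN\to\fM$ which is the identity on $\fM$. Its fibre over a geometric point of shape $V$ is the set of words carrying $V$. For every proper stability condition $\cS$, it restricts to an isomorphism $\fN_\cS\cong\fM$.
\end{theorem}

\begin{proof}
Lemma~\ref{charts} gives open immersions $X_w^{\sm}\subset X_\mu^{\sm}$. By construction, $\cR_{w,w'}$ is open in $\cR_{\mu,\mu'}$, where $\mu,\mu'$ are the mixed words of the same lengths. These inclusions respect the gluing, as they do so on the dense locus $t\neq0$. They preserve $V$, and so define $\Phi$.

Each chart $H_V\to\fN$ composes with $\Phi$ to give the chart $H_V\to\fM$, so $\Phi$ is smooth. By (E2), the pairs of type $(w,V)$ form the quotient by $\GG_m^n$ of the fibre of $H_V$ over the origin, whichever word $w$ carries $V$. Hence $\Phi$ is bijective on automorphism groups and has the stated finite fibres. It is therefore representable and \'etale. By (P1), its restriction to the open substack $\fN_\cS$ has one point in each geometric fibre, so it is an isomorphism.
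\end{proof}

Tschanz also obtains separated objects by identifying all the limits of a family \cite[Section~5.1]{T}. The morphism $\Phi$ performs this identification.

\begin{corollary}
Two geometric points of $\fN$ over $0\in C$ are limits of the same $Z_K$ if and only if their images under $\Phi$ are isomorphic. For $\fY=\fN^m_{\LW}$ or $\fN^m_{\SWS}$, the quotient of $\fY$ by the corresponding relation $\fY\times_\fM\fY$ is $\fM$. In particular it is proper and has finite automorphisms.
\end{corollary}

\begin{proof}
Two limits have the same image because $\fM$ is separated. Conversely, by flatness there is an arc in $\fM$ through the common image, and it lifts through both points because $\Phi$ is \'etale. The second statement holds because $\fY\to\fM$ is \'etale and surjective.
\end{proof}

This gives \cite[Theorem~1.1]{T}, where we take $\fY\times_\fM\fY$ as the meaning in families of the identification described there on points.

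\subsection{Necessity of the conditions}

We now check that Definition~\ref{proper} excludes no proper model. This is not used in the proofs above.

\begin{proposition}\label{necessary}
Let $\cS$ be any set of LW stable types. Suppose that, for every discrete valuation ring over $C$, each point of $\fN_\cS$ over the fraction field extends after a finite base change, and that extensions are unique. Then $\cS$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{proposition}

\begin{proof}
Fix a shape $V$ and let $R=k[[\pi]]$. By smoothness, every $R$-point of $\AA^{n+1}$ centred at the origin lifts to $H_V$. Taking all $t_e=\pi$ gives a subscheme $Z_K$ whose limits have shape $V$. So (P1) follows from Proposition~\ref{limits}.

Next take $t_e=0$ for $e\in J$, and $t_e=\pi$ otherwise. With the word $w(V)$, this gives an $R$-point $a$ of $\fN$ whose generic type is $(w(V)_J,V_J)$. After a finite base change, the generic point of $\Phi(a)$ has a lift with word $w(V_J)$, and this lift extends to an $R$-point $b$ of $\fN_\cS$. Since $\fM$ is separated, $\Phi(b)\cong\Phi(a)$. Thus $a$ and $b$ are sections of the \'etale space $\Spec R\times_\fM\fN$ over $R$. They agree at the closed point by (P1), so they are equal. Comparing their generic words gives (P2).
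\end{proof}

\begin{remark}\label{reading}
The word ``subdivision'' in \cite[Definition~5.9]{T} must be understood as in (P2), since mere refinement of polyhedral complexes is not enough. Suppose that $m=1$ and that $X_0$ has a triple point. Select the word $(\{1\})$ for the shape $\{(1,1)\}$ with $n=1$, and the mixed word for all other shapes. Each selected subdivision then refines those selected for its contractions. But $\{(1,1)\}$ is the contraction along $J=\{1,3\}$ of the shape $\{(1,2)\}$ with $n=2$, and every word carrying the latter contracts to $(\{1,2\})$. So (P2) fails.

Geometrically, a point of the bubble over $Y_1\cap Y_2$ which moves towards $z=0$ has no limit. By the argument above, it has none in $\fN$ either. The universal closedness stated in \cite[Proposition~4.12 and Corollary~4.13]{T} should therefore be restricted to families with $t\neq0$ generically.
\end{remark}

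\section{Minimal models and K3 surfaces}\label{K3}

We prove Theorem~\ref{main3} for $\fN$, and hence for all its open substacks. All logarithmic structures are those of the divisor $t=0$.

\subsection{Semistability}

\begin{proposition}\label{logforms}
The stack $\fN$ is smooth over $k$, and its special fibre is a reduced normal crossing divisor. The bundle $\Omega_{\fN/C}(\log)$ pulls back to $\Omega_{H_V/\AA^{n+1}}$, and $\Omega_{X/C}(\log)$ pulls back to $\Omega_{W_V/\AA^{n+1}}$.
\end{proposition}

\begin{proof}
The first statement holds because $H_V$ is smooth over $\AA^{n+1}$ and $t=t_1\cdots t_{n+1}$.

The morphism $[H_V/\GG_m^n]\to\fN$ is smooth and is an isomorphism over $C^\circ$, so it is \'etale. The vector fields $t_i\partial_{t_i}-t_{i+1}\partial_{t_{i+1}}$ of the action form a basis of $T_{\AA^{n+1}/C}(-\log)$. Therefore
\[
T_{H_V/C}(-\log)=T_{H_V/\AA^{n+1}}\oplus\bigl(\operatorname{Lie}\GG_m^n\otimes\cO\bigr),
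\]
and the pullback of $T_{\fN/C}(-\log)$ is the quotient by the second summand. Finally, on $U_{ij}$ the basis $dx/x,\ dy/y$ pulls back to the basis $du/u,\ dv/v$.
\end{proof}

\subsection{Canonical bundle and symplectic structure}

The following is the relative form of Beauville's argument \cite[Section~6]{B}.

\begin{lemma}\label{beauville}
Let $W\to S$ be as in Theorem~\ref{fogarty}, and put $H=\Hilb^m(W/S)$.
\begin{enumerate}
\item For a section $\sigma$ of $K_{W/S}^{\otimes r}$, the product $\prod_a\mathrm{pr}_a^*\sigma$ extends from the locus of reduced subschemes to a section of $K_{H/S}^{\otimes r}$. It is nonzero at each subscheme which avoids the zeros of $\sigma$.
\item For a nowhere degenerate relative $2$-form $\omega$ on $W$, the sum $\sum_a\mathrm{pr}_a^*\omega$ extends to a nowhere degenerate relative $2$-form on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H$ is smooth, regularity and nonvanishing can be checked away from codimension two. There $H$ is the quotient by the symmetric group of the blow-up of $W\times_S\dots\times_SW$ along the diagonals. The exceptional divisor is both the relative canonical divisor of the blow-up and the ramification divisor of the quotient. So the canonical bundles of $H$ and of the product have the same pullback, which gives (1). The quotient map locally squares one coordinate, so the invariant form in (2) descends to a regular form. Its top power is $m!\prod_a\mathrm{pr}_a^*\omega$, which vanishes nowhere by (1).
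\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Semistability is Proposition~\ref{logforms}. For both $X$ and $\fN$, the relative canonical bundle is the determinant of the relative logarithmic cotangent bundle.

A section $\sigma$ of $K_{X/C}^{\otimes r}$ induces a pluricanonical form on $\Hilb^m(X^\circ/C^\circ)$. By Proposition~\ref{logforms} and Lemma~\ref{beauville}, applied to $W_V$, its pullback extends over each $H_V$. So it extends to a section of $K_{\fN/C}^{\otimes r}$, which is nonzero at every pair whose image in $X$ avoids the zeros of $\sigma$. If $K_{X/C}^{\otimes r}$ is globally generated, a general $\sigma$ is nonzero on any given finite set, so $K_{\fN/C}^{\otimes r}$ is globally generated. If $\sigma$ trivialises $K_{X/C}$, the induced section trivialises $K_{\fN/C}$.

In the same way, a nowhere degenerate relative logarithmic $2$-form on $X$ induces a form on $\Hilb^m(X^\circ/C^\circ)$. Its pullback extends over each $H_V$ without degenerating. It therefore extends to a nowhere degenerate section of $\Omega^2_{\fN/C}(\log)$.
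\end{proof}

The special fibre is a principal divisor, so semi-ampleness of the relative canonical bundle says that the stacks $\fN_\cS$ are good minimal models. The last assertion applies in particular to the type~III degenerations of K3 surfaces for which the $X[A,B]$ are defined, and gives \cite[Theorem~1.4]{T}.

\begin{thebibliography}{GHHZ21}
\addcontentsline{toc}{section}{References}

\bibitem[ACFW13]{ACFW} D.~Abramovich, C.~Cadman, B.~Fantechi and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013), 2346--2386.

\bibitem[Bea83]{B} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[EGAII]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

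\bibitem[Fog68]{F} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[GHH19]{GHH} M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek, \emph{A GIT construction of degenerations of Hilbert schemes of points}, Doc. Math. 24 (2019), 421--472.

\bibitem[GHHZ21]{GHHZ} M.~G.~Gulbrandsen, L.~H.~Halle, K.~Hulek and Z.~Zhang, \emph{The geometry of degenerations of Hilbert schemes of points}, J. Algebraic Geom. 30 (2021), 1--56.

\bibitem[Ken23]{KH} P.~Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.

\bibitem[Ken26]{KH2} P.~Kennedy-Hunt, \emph{The logarithmic generalised Kummer locus and its tropicalisation}, arXiv:2610.08935.

\bibitem[Li01]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[LW15]{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015), 841--921.

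\bibitem[MR24]{MR} D.~Maulik and D.~Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024), e9.

\bibitem[Mok25]{Mok} S.~C.~Mok, \emph{Logarithmic Fulton--MacPherson configuration spaces}, arXiv:2503.17563.

\bibitem[ST25]{ST} Q.~Shafi and C.~Tschanz, \emph{From logarithmic Hilbert schemes to degenerations of hyperk\"ahler varieties}, arXiv:2512.21190.

\bibitem[Tsc23]{CT} C.~Tschanz, \emph{Expansions for Hilbert schemes of points on semistable degenerations}, arXiv:2310.08987.

\bibitem[Tsc24]{T} C.~Tschanz, \emph{Good models of Hilbert schemes of points over semistable degenerations}, arXiv:2402.10209.

\end{thebibliography}

\end{document}
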